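\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\tl}{\tilde}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\title{A priori bounds and rigidity for recurrent exponential maps with Diophantine combinatorics}
\author{Claude}
\date{Autonomous unpublished manuscript}

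\begin{document}
\maketitle

\begin{abstract}
\emph{We prove an analogue of Yoccoz's rigidity theorem for exponential maps $f_c(z)=e^z+c$ with persistently recurrent singular value. The return times to the singular puzzle pieces are assumed to lie between two powers of the depth, and the imaginary parts of the singular orbit may grow like $\exp(n^A)$. Thus neither the combinatorial type nor the address needs to be bounded. The proof uses an a priori bound on the hyperbolic area of puzzle pieces and a self-improving estimate for the dilatation of pseudo-conjugacies.}
\end{abstract}

\section*{Introduction}

The exponential maps $f_c(z)=e^z+c$ have a single singular value, and they can be regarded as unicritical polynomials of infinite degree. Two of them are \emph{combinatorially equivalent} if the same periodic and preperiodic dynamic rays land for both, and the same pairs of such rays land together. The rigidity conjecture states that a non-escaping parameter with only repelling cycles is not combinatorially equivalent to any other non-escaping parameter. For the exponential family it plays the role of local connectivity of the Mandelbrot set, see \cite{RS}.

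For at most finitely renormalizable polynomials, rigidity was proved by Yoccoz in degree two \cite{Hu}. It was proved for all $z^d+c$ by Avila, Kahn, Lyubich and Shen \cite{AKLS}, using the bounds of \cite{KL}. For exponential maps, Benini proved it at Misiurewicz parameters \cite{Be1}. She then introduced puzzles for this family and proved it at all combinatorially non-recurrent parameters \cite{Be}. Further results on non-recurrent parameters are in \cite{AC}. A priori bounds for some transcendental maps with recurrent critical points appear in \cite{ND}, where asymptotic values are excluded.

Here we deal with a recurrent asymptotic value. The polynomial arguments do not apply to it. Puzzle pieces are unbounded, so no annulus separates a piece from the boundary of a larger one. Moreover every return of the singular value has infinite degree, and all polynomial bounds depend on the degree.

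Let $c$ be non-escaping and write $c_j=f_c^j(c)$. Let $\Gamma$ be a union of finitely many cycles of periodic rays with their landing points, containing no $c_j$. The \emph{puzzle pieces of depth $m$} are the components of $\C\setminus f_c^{-m}(\Gamma)$. The \emph{singular piece} $Y_m$ is the one containing $c$. Put
\[p(m)=\min\{j\ge1: c_j\in Y_m\}.\]
The parameter is \emph{combinatorially recurrent} if all $p(m)$ are finite, and \emph{non-renormalizable} with respect to $\Gamma$ if $p(m)\to\infty$. We do not restrict the periods of the rays in $\Gamma$, so as to allow finitely many renormalizations. We call $c$ \emph{Diophantine} if the following hold for some $\Gamma$ and some $A\geq 1$.
\begin{itemize}
\item[(H1)] For some $m_0$, no $c_j$ lies in a piece of depth $m_0$ whose closure meets $\Gamma$.
\item[(H2)] $m^{1/A}\le p(m)\le m^A$ for all large $m$.
\item[(H3)] $|\Im c_j|\le\exp(j^A)$ for all large $j$.
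\end{itemize}

Condition (H1) is automatic in the \emph{persistently recurrent} case, in which every singular piece has finitely many children. Indeed, arbitrarily long stays near $\Gamma$ produce infinitely many children of a fixed piece. Combinatorics of bounded type, such as the Fibonacci one, have $p(m)\asymp m$, while (H2) also allows central cascades and gaps of polynomial length. Condition (H3) holds if all singular pieces contain a ray whose address grows at most like $\exp(j^{A'})$ for some $A'$, for instance a ray of bounded address. This follows from the proof of Lemma~\ref{growth}.

Our first result replaces the lower bounds on moduli. Let $Q_0\supset Q_1\supset\cdots$ be the favorite nest of \cite{AKLS}, recalled in Section~\ref{nest}.

\begin{thmA}[A priori bounds]
Let $c$ be combinatorially recurrent and non-renormalizable, and assume \textup{(H1)}. Then the area of $Q_N$ in the hyperbolic metric of $Q_{N-1}$ is bounded for all large $N$, independently of $N$.
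\end{thmA}

\begin{thmB}
Let $c$ be Diophantine, and let $\tl c$ be a non-escaping parameter combinatorially equivalent to $c$. Then $f_c$ and $f_{\tl c}$ are quasiconformally conjugate.
\end{thmB}

\begin{thmC}[Rigidity]
Under the same hypotheses, $\tl c=c$.
\end{thmC}

In the terminology of \cite{Be}, Diophantine parameters have trivial fibers.

To prove Theorem B we consider the least dilatation $K_N$ of a map from $(Q_N,c)$ to $(\tl Q_N,\tl c)$ with the dynamically prescribed boundary values. A direct induction gives $\log K_N\le\beta^N$ for some $\beta$. The main step is an estimate in the opposite direction, of the form
\[K_{N-1}\le\max\{C_\theta,\ K_{N+4}^{\,\theta}\}\qquad\text{for every }\theta>0.\]
Together they force $K_N$ to be bounded. The gain comes from the infinite degree itself. A $K$-quasiconformal map commuting with a translation changes Euclidean distances only by a power of $K$, and in the hyperbolic metric of a half plane this amounts to $\log K$.

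The length--area argument in that step follows the idea of the quasiconformality criteria of \cite{HK} and \cite{KSS}. Hyperbolic area and the Gauss--Bonnet formula are used by Ye \cite{Ye} to exclude wandering domains, and by Drach \cite{Dr} to prove the Kahn--Lyubich Covering Lemma. Theorem A uses the same tool, averaged along the orbit of a puzzle piece.

We do not obtain the full analogue of Yoccoz's theorem. Singular orbits violating (H1), (H2) or (H3) are not covered, and neither are infinitely renormalizable maps. Beyond recurrence and non-renormalizability, (H2) and (H3) are used only for the bound $\log K_N\le\beta^N$.

\subsection*{Notation and terminology}
We write $f=f_c$ and $\tl f=f_{\tl c}$, and objects associated with $\tl f$ carry a tilde. Euclidean diameter and distance are denoted by $\diam$ and $\dist$. Distance, diameter and area in the hyperbolic metric of $U$ are $d_U$, $\diam_U$ and $\area_U$. The left half plane is $\HH$, and $y(w)=-\Re w$.

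The letter $C$ denotes constants depending only on $f$, $\tl f$ and $\Gamma$, and $a\lesssim b$ means $a\le Cb$. We often use the following consequence of Koebe's theorem: in a simply connected domain on which $f$ is injective, Euclidean length is $\lesssim$ hyperbolic length.

\section{Puzzles and the singular orbit}

We refer to \cite{SZ}, \cite{Re} and \cite{Be} for rays and puzzles. Throughout the paper $c$ satisfies the hypotheses of Theorem A, and $\tl c$ is non-escaping and combinatorially equivalent to $c$.

The graphs $\Gamma_m=f^{-m}(\Gamma)$ increase with $m$, and all pieces are simply connected. The piece $f^{-1}(Y_m)$ is a universal cover of $Y_m\setminus\{c\}$. Every other piece of depth $m+1$ is mapped conformally onto a piece of depth $m$.

The parametrization of rays gives a conjugacy $\Gamma_m\to\tl\Gamma_m$, called the \emph{marking}. By \cite[Section 4 and Proposition 5.1]{Be}, it extends for each $m$ to a quasiconformal map of $\C$ sending $c$ to $\tl c$, and the points $c_j,\tl c_j$ always lie in corresponding pieces. Hence (H1) and (H2) pass from $f$ to $\tl f$, and the statements below about $f$ apply to both maps. A homeomorphism between corresponding pieces is \emph{marked} if it extends the marking of the boundary.

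A piece is \emph{adjacent} if its closure meets $\Gamma$. Let $\UU$ be the union of the non-adjacent pieces of depth $m_0$. Since $f$ permutes the rays of $\Gamma$, the graphs $\Gamma_{m_0}$ and $\Gamma$ coincide near every point of $\Gamma$. So every point of $\Gamma$ has a neighborhood disjoint from $\UU$, and hence from the singular orbit.

\begin{lem}\label{repelling}
All cycles of $f$ are repelling, and $J(f)=\C$.
\end{lem}
\begin{proof}
A cycle in $\Gamma$ is repelling or parabolic, and a parabolic one would attract the singular orbit. Let $z\notin\Gamma$ have period $q$. Since $p(m)\to\infty$, its cycle avoids $Y_m$ for large $m$. Then $f^q$ maps the piece of depth $m+q$ around $z$ conformally onto the piece $U$ of depth $m$ around $z$. These two pieces differ. Otherwise $U$ would avoid all $\Gamma_n$, whereas its boundary rays are approximated from both sides by rays of these graphs. By the Schwarz Lemma $z$ is repelling. The last claim follows from \cite{EL}.
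\end{proof}

\begin{lem}[Geometry at depth zero]\label{top}
There is $j_0$ with the following properties.
\begin{itemize}
\item[a.] If $E\subset\UU$ is measurable and $f^{j_0}$ is injective on $E$, then $\area_{\C\setminus\Gamma}E\le C$.
\item[b.] If $z\in\UU\cap Y_0$, $M\ge2$ and $|f^j(z)|\le M$ for $j\le j_0$, then $d_{Y_0}(z,c)\lesssim\log M$.
\end{itemize}
\end{lem}
\begin{proof}
Take $R$ large, so that in $\{\Re z\ge R-1\}$ the graph $\Gamma$ consists of ray tails lying within $1/10$ of the lines $\Im z\in2\pi\Z$. Let $z\in\UU$ with $\Re z\ge R$, and let $\sigma$ be a shortest segment from $z$ to a point $\zeta\in\Gamma$. Let $j=j(z)\geq 0$ be minimal with $\diam f^j(\sigma)\ge1/10$. Then $\Re f^j(z)\ge R$, and bounded distortion gives
\begin{equation}\label{tail}
1/\dist(z,\Gamma)\lesssim|(f^j)'(z)|.
\end{equation}

We claim that $j(z)$ is bounded. As $z\in\UU$, the segment $\sigma$ contains a point $x\in\Gamma_{m_0}\setminus\Gamma$. Let $i\le m_0$ be minimal with $f^i(x)\in\Gamma$. If $j$ is large, then $f^i(x)$ and $f^i(\zeta)$ stay close for a long time, so they lie on the same ray. Then $f^{i-1}(x)$ lies on a translate of the ray through $f^{i-1}(\zeta)$. Being close to that point, it lies on this very ray, which contradicts the choice of $i$. Take $j_0\ge\max j(z)+2$.

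a. On $\UU\cap\{\Re z\le R\}$ the hyperbolic density is $\lesssim1/(1+|z|)$. A set on which $f$ is injective meets each vertical line in measure at most $2\pi$, so this part of $E$ has bounded area. By \eqref{tail}, the part where $j(z)=j$ has area $\lesssim$ the Euclidean area of $E_j=f^j(E)\cap\{\Re z\ge R\}$. The latter equals $\int_{f(E_j)}|w-c|^{-2}$. This is bounded because $f$ is injective on $f(E_j)$ and $|w-c|\ge e^R$ there.

b. If $\Re z\ge R$, then $\dist(z,\Gamma)\ge M^{-C}$ by \eqref{tail}. So the claim follows by integrating $1/\dist(\cdot,\Gamma)$, unless $z$ lies far out between two consecutive tails. In that case an iterate $f^k$, with $k$ bounded, maps the far part of the gap between them conformally onto the region between two tails of different asymptotic heights. We may assume $j_0>k$. Then $\Re f^k(z)\lesssim\log M$, and $f^k(z)$ is at distance at least $M^{-C}$ from the two tails. We conclude by integrating in this region.
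\end{proof}

The next proof uses the variation numbers of F\"orster and Schleicher \cite{FS}.

\begin{lem}[Growth of the singular orbits]\label{growth}
If $c$ is Diophantine, then $|c_j|,|\tl c_j|\le\exp(j^C)$ for large $j$.
\end{lem}
\begin{proof}
Around each landing point in $\Gamma$ take a small disk whose double avoids the singular orbit. All its pullbacks have bounded diameter. Outside these disks the rays of $\Gamma$ have finite total curvature, by the estimates on their first two derivatives in \cite[Section 4]{FS}.

Along an arc of total curvature $\kappa$ avoiding $c$, the variation of $\arg(z-c)$ is at most $\kappa+\pi$. So a lift of the arc under $f$ has vertical variation at most $\kappa+\pi$ and total curvature at most $2\kappa+\pi$. Hence every ray of $\Gamma_m$ stays within $C2^m$ of its asymptotic height.

Let $U$ be a piece of depth $m$ on which $f$ is injective. It is disjoint from $U+2\pi i$, so the asymptotic heights of its boundary rays differ by at most $2\pi$. Therefore $U$ and $\tl U$ lie in a common horizontal strip of width $C2^m$. By (H2), $c_j$ lies in such a piece with $m\le j^C$. By (H3), we get $|\Im c_j|,|\Im\tl c_j|\le B_j:=\exp(j^{C})$.

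Suppose that $j$ is large, $M=|\tl c_j|\ge B_j^2$, and $|\tl c_i|\le M$ for $i<j$. Then $|\Re\tl c_j|\ge M/2$. The first $j$ images of the disk of radius $(CM)^{-j}$ around $\tl c$ have diameter at most $1$. If $\Re\tl c_j\le-M/2$, the next image is compactly contained in this disk, against Lemma~\ref{repelling}. So $\Re\tl c_j\ge M/2$, and our supposition holds at time $j+1$ as well. By induction $\tl c$ escapes, which is false. This proves the claim for $\tl c$, and the same argument applies to $c$.
\end{proof}

\section{Quasiconformal maps}

We use the following facts. For (Q1) see \cite{Ah} and \cite{Te}.
\begin{itemize}
\item[(Q1)] A $K$-quasiconformal map $G:\D\to\D$ satisfies $d_\D(Gz,Gw)\lesssim K(1+d_\D(z,w))$. If it is the identity on $\partial\D$, then $d_\D(z,Gz)\lesssim K$.
\item[(Q2)] A point of $\D$ can be moved to any point at hyperbolic distance $e$ by a $C(1+e^2)$-quasiconformal map which is the identity on $\partial\D$.
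\item[(Q3)] If $G:\C\to\C$ is $K$-quasiconformal and commutes with $z\mapsto z+2\pi i$, then $|Gz-Gw|\lesssim K(1+|z-w|)$.
\end{itemize}
For (Q2), shear the two halves of a strip along its axis. For (Q3), apply (Q1) on disks of radius $2$, whose images are disjoint from their translates.

We also need an extension theorem with polynomial dependence on the distortion of quadrilaterals.

\begin{lem}[Extension]\label{extension}
Let $h:\R\to\R$ be an increasing homeomorphism commuting with $x\mapsto x+1$. Suppose that it distorts the moduli of all quadrilaterals on the upper half plane by a factor at most $\kappa$. Then $h$ has a $C\kappa^3$-quasiconformal extension commuting with $z\mapsto z+1$.
\end{lem}
\begin{proof}
Regard $h$ as a boundary map of the punctured disk. By compactness it suffices to bound the dilatation $K$ of the Teichm\"uller map which fixes the puncture and agrees with $h$ on a finite set. Lift its initial and terminal quadratic differentials to the half plane and call them $\omega,\tl\omega$, each normalized to have area $1$ per period. Almost every horizontal trajectory of $\omega$ is a crosscut. If it has length $l$ and endpoints $a,b$, then every curve from $h(a)$ to $h(b)$ has $\tl\omega$-length at least $\sqrt K\,l$, see \cite{St}.

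Tile the half plane by the boxes $I\times[|I|/2,|I|]$, with $I$ dyadic and $|I|\le1$, and by the half strips $[n,n+1]\times[1,\infty)$. Send each vertex $x+iy$ to $h(x)+i(h(x+y)-h(x))$. Send each bounded edge to a path joining the images of its endpoints, made of a horizontal segment followed by a vertical one. Both $h$ and $h^{-1}$ are $e^{C\kappa}$-quasisymmetric, so these paths have hyperbolic length $\lesssim\kappa$.

At most $C\kappa^2$ of the paths pass within hyperbolic distance $1$ of a given point $\xi+iv$. Indeed, such a path comes from a dyadic interval $I$ with $v\lesssim|h(I)|\le e^{C\kappa}v$ and with an endpoint of $h(I)$ within $Cv$ of $\xi$. There are boundedly many such intervals of each size. By the quasisymmetry of $h^{-1}$, their sizes differ by a factor at most $e^{C\kappa^2}$.

By subharmonicity and Cauchy--Schwarz, the squares of the $\tl\omega$-lengths of the paths have sum $\lesssim\kappa^3$ over one period. Likewise the squares of the $\omega$-perimeters of the tiles have sum $\lesssim1$. The paths belonging to the tiles met by a trajectory connect $h(a)$ to $h(b)$. The trajectories meeting a tile have transverse measure at most its $\omega$-perimeter. Integrating over the trajectories gives $\sqrt K\lesssim\kappa^{3/2}$.
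\end{proof}

\section{A priori bounds: proof of Theorem A}\label{nest}

\subsection{The favorite nest}

Put $Q_0=Y_0$ and suppose that $Q_N=Y_{n_N}$ is defined. Let $\RR$ be the first return map to $Q_N$. Let $p_N=p(n_N)$, and let $P_N=Y_{n_N+p_N}$ be the \emph{central} return domain. Let $\ell\ge1$ be minimal with $\RR^\ell c\notin P_N$, and let $q>\ell$ be minimal with $\RR^qc\in P_N$. These numbers exist by non-renormalizability and by recurrence. Define $t_N$ by $\RR^qc=c_{t_N}$, and set
\[n_{N+1}=n_N+t_N,\qquad V_N=f^{-1}(Q_N).\]

\begin{lem}[Combinatorics of the nest]\label{comb}\
\begin{itemize}
\item[a.] $f^{t_N-1}$ maps $Q_{N+1}$ conformally onto $V_N$. No point of $Q_{N+1}$ returns to $Q_{N+1}$ before time $t_N$.
\item[b.] For $N\ge2$ we have $t_N\ge2t_{N-1}$ and $n_N\le\frac34t_N$.
\item[c.] If $2\le k\le N-8$, the singular orbit visits $Q_k$ at least $2^{N-8-k}$ times during $[n_N,n_N+t_{N-7}]$.
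\item[d.] Under \textup{(H2)}, $n_{N+1}\le n_N^C$ for large $N$.
\end{itemize}
\end{lem}
\begin{proof}
a. An intermediate piece in the orbit of $Q_{N+1}$ can be singular only at a return $\RR^ic$ with $0<i<q$. For $i\ge\ell$ it lies in a non-central return domain. For $i<\ell$ its points leave $P_N$ after $\ell-i$ returns, while $c$ does not. So no intermediate piece is singular, which gives both claims.

b. By a, exactly one return domain of $Q_N$ has return time $t_{N-1}$, and all others have return time at least $t_{N-1}+t_{N-2}$. The orbit defining $t_N$ uses at least two different domains, so $t_N\ge2t_{N-1}+t_{N-2}$. Summing these inequalities gives $2n_N\le t_N+t_{N-1}$.

c. We have $f^{t_i}(P_{i+1})\subset P_i$, because $c_{t_i}\in P_i$ and $p_{i+1}\ge p_i$. Put $j=N-7$. The singular orbit is then in $P_j$ at time $n_N-n_j$, and hence in $Q_{j-1}$ at time $n_N-n_j+p_j+t_{j-1}$. By b, this time is at least $n_N$.

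A point of $Q_{i+1}$ lies in $Q_i$ at times $0$ and $p_i$, and both $p_i$ and $t_i-p_i$ are at least $t_{i-1}$. By induction, a point of $Q_{j-1}$ visits $Q_k$ at least $2^{j-1-k}$ times within $t_{j-2}$ steps. For the singular orbit these visits end before time $n_N+p_j\le n_N+t_j$.

d. We have $p_N\le n_N^A$ and $c_{p_N}\in Y_{n_N+(\ell-1)p_N}$, so $\ell p_N\le n_N^C$. For $m=n_N+p_N+\lceil(\ell p_N+1)^A\rceil$, the time $p(m)$ is a visit to $P_N$ later than $\ell p_N$. Hence $t_N\le m^A$.
\end{proof}

\subsection{The area bound}

The following proposition implies Theorem A, since $\Omega_N\subset Q_{N-1}$.

\begin{prop}[Bounded area]\label{area}
For large $N$ there is a depth $d_N\in[n_{N-1},n_N]$, determined by the combinatorics, such that
\begin{equation}\label{margin}
d_N+t_{N-1}\ge n_N+t_{N-2}/10
\end{equation}
and such that $Q_N$ has hyperbolic area at most $C$ in
\[\Omega_N=Y_{d_N}\setminus\{c_j:0\le j<t_{N-1}\}.\]
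\end{prop}
\begin{proof}
By the Gauss--Bonnet formula, removing $a$ points from a hyperbolic open set increases its area form by a positive measure of total mass at most $2\pi a$, see \cite[Lemma 2.3]{Ye}.

We start with an averaging estimate. Let $U$ be a piece inside a piece $W$ of depth $d$. Suppose that $f^{d+s+j_0}$ is injective on $U$. Suppose also that the sets $f^j(U)$, $d\le j\le d+s$, lie in $\UU$ and cover no point more than four times. Then
\begin{equation}\label{average}
\area_{W\setminus\{c_0,\dots,c_a\}}U\lesssim1+(a+d)/s.
\end{equation}
To see this, put $S=\C\setminus(\Gamma\cup\{c_0,\dots,c_{a+d+s}\})$. Each of these $f^j$ is a covering over $S$, and the component of $f^{-j}(S)$ meeting $U$ lies in $W\setminus\{c_0,\dots,c_a\}$. So the left side is at most $\area_Sf^j(U)$. By Lemma~\ref{top}a and Gauss--Bonnet, the sum of these areas over $j$ is $\lesssim s+(a+d+s)$. This proves \eqref{average}.

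Now write $Q,P,n,p,t,\ell,q,\RR$ for the data at level $N-1$. The pieces $f^j(Q_N)$, $0<j<t$, lie in $\UU$ by (H1). Those with $j\le\ell p$ are disjoint, because they first reach $Q\setminus P$ at different times. Those between two consecutive returns to $Q$ are disjoint, because they first reach $Q$ at different times.

If $q-\ell\le3$, these pieces cover no point more than four times. Take $d_N=\lceil0.8t\rceil$ and apply \eqref{average} with $a=t$ and $s=\lfloor t/10\rfloor$. Inequality \eqref{margin} follows from $n_N\le1.75t$.

If $q-\ell\ge4$, take $d_N=n+p$. Then \eqref{margin} holds since $p\ge t_{N-2}$, and $\Omega_N=P\setminus\{\RR^jc:j<\ell\}$. The pieces $U_i=\RR^i(Q_N)$, $1\le i\le\ell$, are disjoint. By the same covering argument,
\[\area_{\Omega_N}Q_N\le\area_{Q\setminus\{\RR^jc\,:\,j\le2\ell\}}U_i .\]
Averaging over $i$ bounds the left side by $6\pi+\max_i\area_QU_i$. Each $U_i$ is mapped injectively for at least $4t_{N-2}-1\ge2n+j_0$ steps, and it makes at most two returns to $Q$ during $[n,2n]$. So \eqref{average} with $W=Q$, $s=n$ and $a=0$ gives $\area_QU_i\le C$.
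\end{proof}

Let $\pi_N:\HH\to f^{-1}(\Omega_N)$ be a universal covering which commutes with the translation by $2\pi i$. By Lemma~\ref{comb}a, $V_N\subset f^{-1}(\Omega_N)$. So there is an embedding $\Phi_N:V_N\to\HH$, commuting with the translation, with $\pi_N\circ\Phi_N=\mathrm{id}$. The formula $\phi_N\circ f=\exp\Phi_N$ defines a univalent map $\phi_N:(Q_N,c)\to(\D,0)$.

\begin{lem}[Square root gain]\label{sqrt}
For $z,w\in Q_N$ we have $d_\D(\phi_Nz,\phi_Nw)\lesssim\sqrt{1+d_{Q_N}(z,w)}$.
\end{lem}
\begin{proof}
Let $\lambda\le 1$ be the norm of $\phi_N'$ in the hyperbolic metrics of $Q_N$ and $\D$. By Proposition~\ref{area}, the integral of $\lambda^2$ over $Q_N$ is bounded. By Koebe's theorem $\lambda$ varies by a bounded factor on unit hyperbolic disks. So the integral of $\lambda^2$ along any geodesic is bounded, and Cauchy--Schwarz gives the claim.
\end{proof}

Let $z_0,\dots,z_s$ be an orbit with $z_s\in Q_N$. A \emph{lift of $\pi_N$ to time $i$} is a holomorphic map $\iota$ with $f^{s-1-i}\circ\iota=\pi_N$ and $\iota(\Phi_Nz_{s-1})=z_i$. Its image avoids $\Gamma_{d_N+s-i}$.

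\begin{lem}[Lifting between visits]\label{between}
Let $n_N\le m\le d_N+t_{N-1}$, and suppose that $z_i\notin Y_m$ for $0<i<s$. Then $\pi_N$ lifts to time $0$ on all of $\HH$. If $z_0\in Y_m$, the image of the lift lies in $Y_m$.
\end{lem}
\begin{proof}
The only obstruction is that the image at some time $i>0$ contains $c$. Then $c_{s-i}\in\Omega_N$, so $s-i\ge t_{N-1}$. The image therefore avoids $\Gamma_m$, and $z_i\in Y_m$, a contradiction. If $z_0\in Y_m$, then $s\ge t_{N-1}$, so the image at time $0$ avoids $\Gamma_m$.
\end{proof}

\subsection{Contraction of tame sets}

Since the degree is infinite, a small set near $c$ can have very large lifts. The next lemma controls them in Euclidean terms.

\begin{lem}[Logarithmic lifts]\label{log}
Let $Y$ be a singular piece, $V=f^{-1}(Y)$, and let $\phi:(Y,c)\to(\D,0)$ be univalent. Write $\phi\circ f=\exp\Phi$.
\begin{itemize}
\item[a.] Let $R\ge2$ and let $S\subset V$ be connected, with $\diam_Yf(S)\le R$ and $\diam S\le R(1+\dist(S,\partial V))$. Then
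\[\diam_\HH\Phi(S)\lesssim\diam_\D\phi(f(S))+\log R.\]
\item[b.] For $z,w\in V$, $\ d_V(z,w)\lesssim d_Y(fz,c)+d_Y(fw,c)+\log(2+|z-w|)$.
\end{itemize}
\end{lem}
\begin{proof}
The function $\Phi(z)-z$ descends to $\log\frac{\phi(w)}{w-c}$ on $Y$. By Koebe's theorem it is $C$-Lipschitz for the hyperbolic metric. Moreover $y(\Phi z)\ge\dist(z,\partial V)-C$, by the Schwarz Lemma on the largest round disk around $c$ in $Y$. In part a we therefore have
\[\diam\Phi(S)\lesssim R\,\bigl(1+\inf\nolimits_{\Phi(S)}y\bigr).\]
Put $x=\diam_\D\phi(f(S))$. If $\phi(f(S))$ is at distance at least $x+1$ from $0$, it lies in a hyperbolic disk of radius $x$ on which the metrics of $\D$ and $\D\setminus\{0\}$ are comparable. Then $\diam_\HH\Phi(S)\lesssim x$. Otherwise $y\ge e^{-C(1+x)}$ on $\Phi(S)$, and the formula for the distance in $\HH$ gives a. Part b follows from the same computation, with $\phi$ the Riemann map.
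\end{proof}

Let $U$ be a piece of depth $m$, and let $U_i$ be the piece of depth $m-i$ containing $f^i(U)$. A connected set $S\subset U$ is \emph{$R$-tame} in $U$, where $R\ge1$, if
\[\diam f^i(S)\le R\,\bigl(1+\dist(f^i(S),\partial U_i)\bigr)\qquad\text{for }0\le i<m.\]
Such a set is $R$-tame in every larger piece. The union of two intersecting $R$-tame sets is $3R^2$-tame. By Koebe's theorem, a set with $\diam_US\le x$ is $Ce^{Cx}$-tame.

Fix large levels $k<N$. Let $s_0=n_N-n_k<s_1<s_2<\cdots$ be the successive visits of the singular orbit to $Q_k$ from time $s_0$ on. Put $Z_i=Y_{s_i+n_k}$, so that $Z_0=Q_N$.

\begin{prop}[Contraction]\label{contraction}
Let $R\ge2$ and $2^J\ge\log R$. If $S$ is $R$-tame in $Z_{i+J}$ and $\diam_{Z_{i+J}}S\le R$, then
\[\diam_{Z_i}S\le C^{N-k+i}\log R.\]
\end{prop}
\begin{proof}
For $j\le i+J$ put $x_j=\diam_{Q_k}f^{s_j}(S)$, so that $x_j\le R$. By Lemmas~\ref{sqrt} and \ref{log}a, the set $\Phi_k(f^{s_{j+1}-1}(S))$ has diameter $\lesssim\sqrt{x_{j+1}}+\log R$ in $\HH$. Lemma~\ref{between} gives a holomorphic map $\HH\to Q_k$ sending it onto $f^{s_j}(S)$. Hence
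\[x_j\lesssim\sqrt{x_{j+1}}+\log R.\]
After $J$ steps we obtain $x_i\lesssim\log R$.

Now pull $Q_k$ back from time $s_i$ to time $0$. Exactly $N-k+i$ of the steps start from a singular piece, and Lemma~\ref{log}a applies to each of them. All other steps are isometries.
\end{proof}

\section{Pullbacks and a rough bound on dilatations}

Let $K_N$ be the least dilatation of a marked map $(Q_N,c)\to(\tl Q_N,\tl c)$.

\begin{lem}\label{zero}
Almost every orbit enters every singular piece.
\end{lem}
\begin{proof}
The escaping set has measure zero \cite{EL}, and hence so do the graphs $\Gamma_n$. Take a non-escaping point $z$ outside them whose orbit avoids $Y_m$. Let $w\in\C$ be a limit point of its orbit. If $w\in\Gamma_m$, replace it by an iterate in $\Gamma$ and take a disk around it which avoids the singular orbit. Otherwise take a disk around $w$ inside a piece of depth $m$.

In both cases the disk pulls back univalently along the orbit, at infinitely many times. Since $J(f)=\C$, the pullbacks of a smaller disk shrink to $z$, and the smaller disk contains an open set which eventually maps into $Y_m$. By Koebe's theorem, $z$ is not a density point of the set of points avoiding $Y_m$.
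\end{proof}

Let $G_0$ be a homeomorphism of $\C$ which extends the marking of $\Gamma_j$ and sends $c$ to $\tl c$. Its \emph{lift} is the homeomorphism $G_1$ with $\tl f\circ G_1=G_0\circ f$ which extends the marking of $\Gamma_{j+1}$. It exists because a lift preserves the vertical order of rays, so it suffices to normalize it on one ray. It commutes with $z\mapsto z+2\pi i$.

\begin{lem}[Pullback argument]\label{pullback}
Suppose that $0\le T<t_{N-1}$ and that the pieces $f^i(Q_N)$, $0\le i\le T$, are disjoint. Then there is a $K_N$-quasiconformal map $G_0$ of $\C$ with the following properties. It extends the marking of $\Gamma$, it sends $c_i$ to $\tl c_i$ for $i\le T$, and it coincides with its lift outside $f^T(Q_N)$. If $T=0$, it extends the marking of $\Gamma_{n_N}$.
\end{lem}
\begin{proof}
We argue as in \cite[Section 4]{AKLS}. Transport an extremal map on $Q_N$ to the pieces $f^i(Q_N)$ by the dynamics, and let $O$ be their union. The forward orbit of $\partial O$ avoids $O$.

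Start with a quasiconformal extension of the marking of $\Gamma_{n_N}$ and replace it on $O$ by the transported map. Take the lift, replace it on $O$ again, and continue. The resulting maps are uniformly quasiconformal. They stabilize on the set of points which eventually enter $O$, and there the limit is $K_N$-quasiconformal. This set is open, and has full measure by Lemma~\ref{zero}. So the sequence converges, and its limit is the required map.
\end{proof}

\begin{prop}[Rough bound]\label{rough}
If $c$ is Diophantine, there is $\beta>1$ such that $\log K_N\le\beta^N$ for large $N$.
\end{prop}
\begin{proof}
Let $M\ge2$ bound $|c_i|$ and $|\tl c_i|$ for $i\le n_{N+1}+j_0$. By Lemmas~\ref{growth} and \ref{comb}d, we can take $\log\log M\le C^N$.

For $k\le N$ let $a_k$ be the maximum of $d_{Q_k}(c_i,c)$ over those $i\le n_{N+1}-n_k$ with $c_i\in Q_k$. Lemma~\ref{top}b gives $a_0\lesssim\log M$. Lemmas~\ref{comb}a and \ref{log}b give $a_{k+1}\lesssim a_k+\log M$. So with $t=t_N$ we have $d_{Q_N}(c_t,c)\le C^N\log M$, and the same holds for $\tl f$.

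Apply Lemma~\ref{pullback} with $T=0$, and let $G_1$ be the lift of $G_0$. By (Q1), (Q3) and Lemma~\ref{log}b, the distance in $\tl V_N$ from $G_1(c_{t-1})$ to $\tl c_{t-1}$ is at most $C^NK_N\log M$. Correct $G_1$ on $V_N$ by (Q2) and pull it back to $Q_{N+1}$. This gives $K_{N+1}\le(C^NK_N\log M)^3$, and the claim follows by induction.
\end{proof}

\section{Quasiconformal rigidity: proof of Theorem B}

\begin{prop}[Self-improvement]\label{main}
There is a constant $C_0$ with the following property. For every $\theta\in(0,1)$ there is $K_*$ such that
\[K\ge\max\{K_*,K_{N+4}\}\ \text{ and }\ N\ge\sqrt{\log\log K}\quad\Longrightarrow\quad K_{N-1}\le K^{C_0\theta}.\]
\end{prop}

\begin{proof}[Proof of Theorem B]
Choose $\theta$ with $C_0\theta\le\frac12\beta^{-5}$. By Proposition~\ref{rough}, for large $N$ we may take $K=\max\{K_*,K_{N+4}\}$. Then
\[\log K_{N-1}\le\max\{\log K_*,\ \tfrac12\beta^{-5}\log K_{N+4}\}.\]
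Iterating this inequality and using $\log K_N\le\beta^N$, we find $K_N\le K_*$ for all large $N$. The maps of Lemma~\ref{pullback} with $T=0$ therefore have a quasiconformal limit. It extends the marking of $\bigcup_m\Gamma_m$. This set is dense, so the limit is a conjugacy.
\end{proof}

The rest of the section proves Proposition~\ref{main}. We pull back a $K$-quasiconformal map along each orbit until the orbit enters a compact neighborhood $D$ of $c$. We then cover the preimages of $D$ by sets whose squared diameters have sum at most $K^{C\theta}$, in both dynamical planes.

We fix $\theta$ and assume that $K$ is large in terms of it. Constants $C$ do not depend on $\theta$, while $C_\theta$ and $o(\cdot)$ may. We write $\pi,\Phi,\phi$ for $\pi_N,\Phi_N,\phi_N$.

\subsection{Choice of a singular piece}

Put $J=\lceil2\log_2\log K\rceil$, $I=\lceil50/\theta\rceil$ and $k=N-8-\lceil\log_2(IJ+1)\rceil$. The hypothesis on $N$ ensures that $k$ is large. By Lemma~\ref{comb}, the pieces $Z_0,\dots,Z_{IJ}$ have depth at most $n_N+2t_{N-7}\le n_N+t_{N-2}/10$. By \eqref{margin}, Lemma~\ref{between} applies to all of them.

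Let $B_i$ be the closed unit hyperbolic disk around $c$ in $Z_{iJ}$. Let $X_i\ge20$ be minimal with $\{y\ge X_i\}\subset\Phi(f^{-1}B_i)$. By Koebe's theorem,
\begin{equation}\label{deep}
y(\Phi z)\ge X_i-C\bigl(1+d_{Z_{iJ}}(fz,c)\bigr)\qquad\text{if }fz\in Z_{iJ}.
\end{equation}
The sequence $X_i$ is non-decreasing. So the alternative
\begin{equation}\label{good}
X_{i+1}\le K^\theta X_i\qquad\text{or}\qquad X_{i+1}\ge K^{21}
\end{equation}
fails for at most $21/\theta$ indices. Fix $i<I$ for which it holds for both $f$ and $\tl f$, and put
\[Y=Y_m=Z_{(i+1)J},\qquad Y'=Z_{iJ},\qquad B=B_{i+1},\qquad X=X_{i+1},\qquad X'=X_i.\]
Visits to $Y$ are at least $t_{N-1}>m/2$ apart.

Fix any exponent $a$, and let $S$ be $K^a$-tame in $Y$ with $\diam_YS\le K^a$. Proposition~\ref{contraction} gives $\diam_{Q_N}S\le(\log\log K)^{C}\log K$ for large $K$. By Lemma~\ref{sqrt} and a second application of Proposition~\ref{contraction},
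\begin{equation}\label{small}
\diam_\D\phi(S)=o(\log K),\qquad\diam_{Y'}S\le(\log K)^{C_\theta}.
\end{equation}

Next we choose the map to be pulled back. Let $T=t_{N+1}$. The pieces $f^j(Q_{N+4})$, $0\le j\le T$, are disjoint, since otherwise two visits to $Q_{N+3}$ would be at most $T<t_{N+2}$ apart. The last one, $W=f^T(Q_{N+4})$, lies in $Q_{N+1}\subset Y$. Let $G_0$ be the $K$-quasiconformal map given by Lemma~\ref{pullback}.

Join $G_1$ to $G_0$ by the homotopy along the hyperbolic geodesics of $\tl W$. By (Q1) its tracks have length $\lesssim K^2$. Since $c_j\notin W$ for $j<T$, and $T>m+1$, the maps and the homotopy can be lifted $m$ times. Put $G=G_m$ and $G'=G_{m+1}$, so that
\[\tl f\circ G'=G\circ f.\]
The lifted homotopy gives paths $\gamma_z$ from $G'(z)$ to $G(z)$, depending continuously on $z$. The path $\gamma_z$ is constant unless $f^m(z)\in W$. In that case it has hyperbolic length $\lesssim K^2$ in a piece which $\tl f^m$ maps conformally onto $\tl W$.

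\subsection{Near points and far points}

A \emph{$(b,a)$-path} is a $K^a$-tame path in $Y\setminus\{c\}$ whose hyperbolic diameter in $Y$ is at most $K^b$, and whose lifts under $f$ have Euclidean diameter at most $K^b$. A point is \emph{$(b,a)$-near} if it lies in $B$ or is joined to $B$ by such a path. We use the same terms in $\tl Y$. The following rules hold.
\begin{itemize}
\item[(P1)] A concatenation of two $(b,a)$-paths is a $(b+1,2a+1)$-path.
\item[(P2)] $G$ and $G^{-1}$ map $(b,a)$-paths to $(b+2,a+3)$-paths.
\item[(P3)] For fixed $\rho\ge1$, a path of hyperbolic length at most $\rho\log K$ which avoids the interior of $B$ is a $(1,C\rho)$-path.
\item[(P4)] Every point of $B\setminus\{c\}$ is joined by a $(2,1)$-path in $B$ to a point of $G^{-1}(\tl B)$. The same holds with the two maps exchanged.
\end{itemize}
Rule (P2) follows from (Q1), and from (Q3) applied to $G'$ and to the maps $G_{m-j}$, which satisfy $\tl f^j\circ G=G_{m-j}\circ f^j$. Rule (P3) holds because $|d\log(w-c)|$ is at most $C$ times the hyperbolic metric outside $B$. For (P4), move along the geodesic towards $c$ until the distance to $c$ is at most $e^{-CK}$.

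Observe that in these rules the new value of $b$ never depends on $a$ or $\rho$. This allows us to choose the constants in the following order.
\begin{itemize}
\item Put $r=C_1\log K$, where $C_1$ is a large absolute constant. By \eqref{small} and Lemma~\ref{log}a, a lift of a $(3,a)$-path has $\Phi$-image of hyperbolic diameter at most $r$, for any fixed $a$ and large $K$. One more absolute lower bound on $C_1$ appears in Section~\ref{boxes}.
\item Choose $a_0$ large in terms of $C_1$. Call $x\in Y$ \emph{far} if $G(x)$ is not $(3,a_0)$-near.
\item Let $D$ be the closure of $\{x\in Y:G(x)\text{ is }(5,a_1)\text{-near}\}$. It is a compact subset of $Y$. By (P1)--(P4) we can choose $a_1$ so that
\begin{equation}\label{outside}
x\in Y\setminus D\ \Longrightarrow\ d_Y(x,c)\ge10r\text{, and all points within $2r$ of $x$ are far.}
\end{equation}
\item Choose $a_2$ large in terms of $a_1$, and write \emph{near} for $(20,a_2)$-near. Every point of $D\setminus B$ is then joined to $B$ by a $(10,a_2)$-path whose image under $G$ consists of near points. All points of $G(B)$ are near. So are all points of a $(3,a_0)$-path which comes within hyperbolic distance $1$ of $G(D)$.
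\end{itemize}

\begin{lem}[Lifting disks]\label{disks}
Let $z_0,\dots,z_s$ be an orbit with $z_s\in Y$. Suppose that $d_Y(z_j,c)\ge10r$ whenever $0<j<s$ and $z_j\in Y$. Let $\Delta\subset\HH$ be a disk containing $\Phi(z_{s-1})$, of hyperbolic diameter at most $2r$. Then $\pi|_\Delta$ lifts to time $0$. At each earlier visit to $Y$, its image lies in $Y$ and has diameter at most $2r$ there.

Moreover, almost every orbit enters $D$ at a positive time.
\end{lem}
\begin{proof}
By Lemma~\ref{between} we can lift to the preceding visit, where the image $S$ has $\diam_YS\le2r$. If this visit is at a positive time, $S$ lies in a hyperbolic disk of radius $2r$ disjoint from $B$. So it lifts one step further, to a set of Euclidean diameter $\lesssim r$. It is also $K^{C}$-tame. By \eqref{small} and Lemma~\ref{log}a, the $\Phi$-image of the lifted set has diameter $o(\log K)\le2r$. We can now apply Lemma~\ref{between} again, and continue by induction.

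The same induction shows that the small disks in the proof of Lemma~\ref{zero} pull back univalently along any orbit avoiding $D$. That proof then gives the last claim.
\end{proof}

\subsection{Pulling back along far orbits}

Let $O_n$ be the set of points $z$ such that $f^j(z)$ is far whenever $0<j<n$ and $f^j(z)\in Y$. For $z\in O_n$ we define a path $\eta_n(z)$ ending at $G(z)$. The path $\eta_0(z)$ is constant. The path $\eta_n(z)$ is the $\tl f$-lift of $\eta_{n-1}(fz)$ ending at $G'(z)$, followed by $\gamma_z$. Let $h_n(z)$ be its initial point. Then
\[h_0=G,\qquad h_1=G',\qquad\tl f\circ h_n=h_{n-1}\circ f.\]

\begin{lem}[Bounded displacement]\label{eta}
The paths $\eta_n(z)$ are well defined and depend continuously on $z\in O_n$. They have the following properties.
\begin{itemize}
\item[a.] If $x\in O_n\cap Y$ is far, then $\eta_n(x)$ is a $(3,a_0)$-path, and $d_{\tl Y}(h_n(x),\tl c)\ge10r$.
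\item[b.] For $z\in O_n\cap V_{N-1}$, the path $\eta_n(z)$ lies in $\tl V_{N-1}$ and has diameter $\lesssim K^2$ there.
\item[c.] The map $h_n$ is injective on $O_n$.
\end{itemize}
\end{lem}
\begin{proof}
We use induction on $n$. Each $\eta_n(z)$ is constant or stays in the piece of depth $m$ containing $G(z)$. Together with part a, this shows that $\eta_{n-1}(fz)$ avoids $\tl c$. So $\eta_n$ is defined and continuous.

a. Let $\sigma$ be the smaller of $n$ and the time of the next visit of $x$ to $Y$. The path $\eta_n(x)$ consists of a lift $\eta'$ of $\eta_{n-\sigma}(f^\sigma x)$, followed by lifts of the paths $\gamma_{f^jx}$ with $j<\sigma$. Call this second part $\gamma'$.

A non-constant $\gamma_{f^jx}$ requires a visit to $Y$ at time $j+m\in[\sigma,\sigma+m)$. So there are at most two of them, and they are pulled back conformally. Hence $\gamma'$ has length $\lesssim K^2$ in $\tl Y$ and is $CK^2$-tame.

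If $\sigma=n$, then $\eta'$ is constant. Otherwise $\eta_{n-\sigma}(f^\sigma x)$ is a $(3,a_0)$-path by induction. Then the choice of $r$ and Lemma~\ref{between} give $\diam_{\tl Y}\eta'\le r$. In particular $\eta'$ is $K^{C}$-tame, with an exponent independent of $a_0$.

If $\gamma'$ came within $20r$ of $\tl c$, then $G(x)$ would be $(3,a_0)$-near, by (P3) and the choice of $a_0$. So all of $\eta_n(x)$ stays at distance at least $19r$ from $\tl c$. Its lifts therefore have Euclidean diameter $\lesssim K^2+r$, and it is a $(3,a_0)$-path.

b. Use the same decomposition. The pieces containing $\gamma'$ have depth at least $m$, and the lift of $\HH$ containing $\eta'$ avoids $\tl\Gamma_{d_N+1}$. Since $d_N\ge n_{N-1}$, they all lie in $\tl V_{N-1}$.

c. If $h_n(z)=h_n(z')$, then $fz=fz'$ by induction. Since $h_n$ commutes with the translation by $2\pi i$, we get $z=z'$.
\end{proof}

\subsection{Boxes and their copies}\label{boxes}

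Let $\NN$ be the set of points $\Phi(z)$ with $fz$ near. If $X>K^{21}$, we replace $\HH$ by the half plane $\{y>X-K^{21}\}$ and shift the coordinate so that $X=K^{21}$. Lemma~\ref{disks} still applies, since this only increases hyperbolic distances. We do the same for $\tl f$. We claim that in all cases
\begin{equation}\label{ratio}
X\le K^{21}\qquad\text{and}\qquad y\ge K^{-2\theta}X\ \text{ on }\NN .
\end{equation}
In the second case of \eqref{good}, inequality \eqref{deep} gives $y\ge X-CK^{20}\ge X/2$. In the first case, \eqref{deep} and \eqref{small} give $y\ge\max\{K^{-o(1)},X'-(\log K)^{C_\theta}\}$, which is at least $K^{-\theta}X'$. This proves \eqref{ratio}.

Put $g=\tl\Phi\circ G'\circ\Phi^{-1}$. On $\NN$ the map $\Phi^{-1}$ differs from a translation by $O(K^{20})$, by the proof of Lemma~\ref{log}. A point over $\partial B$ and its image under $g$ both have $y\le2K^{21}$. By (Q3), after a vertical translation of the coordinate for $\tl f$, we get
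\begin{equation}\label{move}
|g(w)-w|\le K^{45}\bigl(1+\min\{y(w),y(gw)\}\bigr)\qquad\text{if }w\in\NN,\ g(w)\in\tl\NN .
\end{equation}

Put $\Lambda=K^{100}$. Tile $\HH$ by the \emph{boxes}
\[\tau=\{2^\nu\le1+y<2^{\nu+1},\ \Im w\in\mathcal I\},\qquad\nu\ge0,\quad|\mathcal I|=L=2^\nu\Lambda .\]
To each box we associate an \emph{envelope} and a \emph{core},
\begin{align*}
E_\tau&=\NN\cap\{2^\nu K^{-70}\le1+y\le L,\ \Im w\in3\mathcal I\},\\
C_\tau&=\{\max(X,2^\nu/\Lambda)\le y\le2L,\ \Im w\in5\mathcal I\}.
\end{align*}
Every point lies in $\lesssim\log K$ cores, and $f(\pi(C_\tau))\subset B$. Define $\tl E_\tau$ and $\tl C_\tau$ in the same way, using $\tl\NN$ and $\tl X$. All these sets lie in the rectangle
\[\{K^{-2}2^\nu/\Lambda\le y\le2L,\ \Im w\in5\mathcal I\}.\]
If $C_1$ is large enough, the unit neighborhood of this rectangle lies in a hyperbolic disk $\Delta_\tau$ of radius $r$.

Put $V=V_{N-1}$. Let $z\in V$, let $s+1\ge1$ be the first positive time at which its orbit is in $D$, and let $\tau$ be the box containing $w=\Phi(f^sz)$. By \eqref{outside} and Lemma~\ref{disks}, there is a holomorphic map $\iota:\Delta_\tau\to V$ with $f^s\circ\iota=\pi$ and $\iota(w)=z$. We call $(\tau,s,\iota)$ a \emph{copy}.

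By Lemma~\ref{eta}a, we can also apply Lemma~\ref{disks} to the orbit of $h_{s+1}(z)$. This gives $\tl\iota:\Delta_\tau\to\tl V$ with $\tl f^s\circ\tl\iota=\tl\pi$ and $\tl\iota(g(w))=h_{s+1}(z)$. We call $(\tau,s,\tl\iota)$ the \emph{partner}.

\begin{lem}[Partners]\label{partner}
The partner depends only on the copy, and different copies have different partners. If $z'$ is close enough to $z$, and $z'\in O_n$ with $n\ge s+1$, then $h_n(z')\in\tl\iota(\tl E_\tau)$.
\end{lem}
\begin{proof}
Let $w'$ be another point of $\tau\cap\Phi(f^{-1}D)$. Join each of $w,w'$ to $\Phi(f^{-1}B)$, using the $(10,a_2)$-paths above when necessary. Continue inside $\Phi(f^{-1}B)$ to the line $y=\max(X,2^\nu)$, and connect the two points along this line. By \eqref{ratio} and \eqref{move}, both the resulting path and its image under $g$ lie in $\Delta_\tau$.

By \eqref{outside} and Lemma~\ref{disks}, $\iota(\Delta_\tau)\subset O_{s+1}$. So along our path, $h_{s+1}\circ\iota$ and $\tl\iota\circ g$ are continuous lifts of $\tl\pi\circ g$ under $\tl f^s$. They agree at $w$, and hence at $w'$. This shows that $\tl\iota$ does not depend on $z$. If two copies have the same partner, they agree at $w$ by Lemma~\ref{eta}c, so they coincide.

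Finally, $\eta_n(z')$ consists of a lift of $\eta_{n-s-1}(f^{s+1}z')$ followed by $\eta_{s+1}(z')$. The path $\eta_{n-s-1}(f^{s+1}z')$ is constant or a $(3,a_0)$-path, and it ends next to $G(D)$. In the coordinate $\tl\Phi$, its first lift therefore lies in $\tl\NN$, within $O(K^{20})$ of $g(w)$. By \eqref{move} it lies in $\tl E_\tau$, which gives the last claim.
\end{proof}

\begin{lem}[Sizes of copies]\label{sizes}
Let $\psi$ map $V$ conformally onto a rectangle of area $1$. Then
\[\sum_{\textup{copies}}\bigl(\diam\psi(\iota(E_\tau))\bigr)^2\le K^{C\theta}.\]
The same holds for the partners and the sets $\tl E_\tau$.
\end{lem}
\begin{proof}
We first show that the sets $\iota(C_\tau)$ overlap $\lesssim\log K$ times. For fixed $s$ and $\tau$ they are disjoint, and for fixed $s$ we use the overlap bound for the cores. Suppose that a point lies in two of these sets, with times $s<s'$. It is then in $B$ at time $s+1$, and $s'-s\ge t_{N-1}$. So at time $s+1$ the whole image of the second disk lies in $Y$. By Lemma~\ref{disks} this image is at distance at least $8r$ from $c$, a contradiction.

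It remains to show, with $u=\psi\circ\iota$, that
\begin{equation}\label{fat}
\bigl(\diam u(E_\tau)\bigr)^2\le K^{C\theta}\area u(C_\tau).
\end{equation}
By Shimizu's lemma on cusps, $\pi$ is univalent on $\{y>2\pi\}$, so $u$ is univalent on this part of $\Delta_\tau$. Join each point of $E_\tau$ horizontally to the line $y=L$, and connect along that line.

The part of this path with $y\ge2\max(X,2^\nu/\Lambda)$ is covered by $\lesssim\log K$ Whitney disks inside $C_\tau$. By Koebe's theorem its image has length $\lesssim(\log K)\sqrt{\area u(C_\tau)}$. There is a further part only if the maximum equals $X$. By \eqref{ratio}, that part has hyperbolic length $\lesssim\theta\log K$. As long as $y\ge10$, Koebe's theorem shows that it costs a factor $K^{C\theta}$.

The range $y<10$ occurs only if $\HH$ was not shifted. For it we need the following estimate. If $y(w_0)=10$ and $w$ lies on the horizontal segment starting at $w_0$, then
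\begin{equation}\label{koebe}
|u(w)-u(w_0)|\lesssim|u'(w_0)|\,e^{C d_\HH(w,w_0)}.
\end{equation}
Put $\Omega=f^{-1}(\Omega_N)$, $F=f^s\circ\psi^{-1}$, $\Omega'=F^{-1}(\Omega)$ and $\zeta_0=u(w_0)$. Since $\Omega$ is invariant under translation by $2\pi i$, its hyperbolic density is $\gtrsim1/(1+\dist(\cdot,\partial\Omega))$. Also $|\pi'(w_0)|\asymp1$, so $\dist(\pi(w_0),\partial\Omega)\lesssim1$.

Take a round disk in the rectangle, centered at $\zeta_0$ and of radius at least $|u'(w_0)|$. Its image under $F$ has diameter $\gtrsim1$. By the maximum principle, the image of its boundary has the same diameter and contains $\pi(w_0)$ in its convex hull. If the boundary circle lies in $\Omega'$, it therefore has hyperbolic length $\gtrsim1$ in $\Omega'$.

Consequently, for a large constant $C$, every annulus $\{\rho<|\zeta-\zeta_0|<C\rho\}$ with $\rho\ge|u'(w_0)|$ meets the complement of $\Omega'$. Comparison with a twice punctured plane shows that the density of $\Omega'$ is $\gtrsim1/|\zeta-\zeta_0|$ for $|\zeta-\zeta_0|\ge|u'(w_0)|$. As $u$ maps $\Delta_\tau$ into $\Omega'$, integration gives \eqref{koebe}, and \eqref{fat} follows.

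The argument for the partners is the same, since they are distinct by Lemma~\ref{partner}.
\end{proof}

\subsection{The length--area estimate}

\begin{proof}[Proof of Proposition~\ref{main}]
Take a quadrilateral on $V$ and its image under $G$, which is a quadrilateral on $\tl V$. Map them by $\psi$ and $\tl\psi$ onto the rectangles $(0,l)\times(0,1/l)$ and $(0,\tl l)\times(0,1/\tl l)$.

Fix $j\ge1$. For $z\in V$, let $n(z)$ be the smaller of $j$ and the first positive time at which the orbit is in $D$. Define the function
\[v(\psi(z))=\Re\tl\psi\bigl(h_{n(z)}(z)\bigr)\]
on the first rectangle. By Lemma~\ref{eta}b, $v$ tends to $0$ and to $\tl l$ at the two ends of each horizontal segment.

Let $F_j$ be the $\psi$-image of the set of points which avoid $D$ at times $1,\dots,j$. It is open, and its area tends to $0$ as $j\to\infty$, by Lemma~\ref{disks}. On $F_j$ the function $v$ is the real part of an injective, locally $K$-quasiconformal map into the second rectangle. Hence
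\[\int_{F_j}|\nabla v|\le\sqrt{K\area F_j}.\]

Every point outside $F_j$ lies in $\psi(\iota(E_\tau))$ for its copy. By Lemma~\ref{partner}, near this point $v$ takes values in the smallest interval containing $\Re\tl\psi(\tl\iota(\tl E_\tau))$.

Let $\alpha$ be a horizontal segment. We claim that $(0,\tl l)$ is covered by $v(\alpha\cap F_j)$ together with the intervals of those copies for which $\psi(\iota(E_\tau))$ meets $\alpha$. Indeed, if a value $x$ were not covered, then $\{v>x\}$ and $\{v<x\}$ would partition $\alpha$ into two non-empty open sets. Integrating over the heights of the segments gives
\[\tl l/l\le\sqrt{K\area F_j}+\sum_{\text{copies}}\diam\psi(\iota(E_\tau))\cdot\diam\tl\psi(\tl\iota(\tl E_\tau)).\]
Let $j\to\infty$. By Lemma~\ref{sizes} and Cauchy--Schwarz, $\tl l/l\le K^{C\theta}$.

The same bound holds for the conjugate quadrilateral. So the marking of $\partial V_{N-1}$ distorts the moduli of all quadrilaterals by at most $K^{C\theta}$. By Lemma~\ref{extension} it has a $K^{C_0\theta}$-quasiconformal extension commuting with the translation by $2\pi i$. This extension descends to a marked map $(Q_{N-1},c)\to(\tl Q_{N-1},\tl c)$.
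\end{proof}

\section{Conformal rigidity: proof of Theorem C}

We use the open-closed argument of \cite[Section 6]{Be}. A \emph{non-hyperbolic component} is a maximal connected open set of topologically conjugate parameters which are not hyperbolic. We need the following result.

\begin{lem}[{\cite[Lemma 6.2]{Be}}]\label{boundary}
No boundary point of a non-hyperbolic component which is accessible from inside the component is an escaping parameter.
\end{lem}

\begin{proof}[Proof of Theorem C]
Suppose that $\tl c\ne c$, and let $\Psi$ be the conjugacy given by Theorem B. It is not conformal. A conformal conjugacy is a translation by a multiple of $2\pi i$, and $\Psi$ preserves the addresses of rays.

Integrating the multiples of the Beltrami coefficient of $\Psi$ gives a holomorphic family of exponential maps conjugate to $f_c$. The family is not constant. Otherwise the conjugacies would commute with $f_c$, hence by continuity fix all periodic points, and so be the identity. Thus all parameters near $c$ are conjugate to $c$. Applying the argument to $\Psi^{-1}$, so are all parameters near $\tl c$. In particular $c$ lies in a non-hyperbolic component $\mathcal Q$.

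There are uncountably many accessible points in $\partial\mathcal Q$, and only countably many parabolic or Misiurewicz parameters. By Lemma~\ref{boundary}, there is a non-escaping $c'\in\partial\mathcal Q$ which is neither parabolic nor Misiurewicz. At such a parameter every periodic or preperiodic ray lands, and its landing point moves holomorphically under small perturbations, see \cite{Re}. The same holds at every parameter of $\mathcal Q$. Hence $c'$ is combinatorially equivalent to $c$.

We may therefore take $\tl c=c'$ in the first part of the proof. It follows that all parameters near $c'$ are conjugate to $c$. This contradicts $c'\in\partial\mathcal Q$.
\end{proof}

\end{document}
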